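\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\vol}{vol}
\title[A short counting proof of the CRY volume formula]{A short counting proof of the\protect\\ Chan--Robbins--Yuen volume formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The normalized volume of the Chan--Robbins--Yuen polytope is a product of
consecutive Catalan numbers. Zeilberger deduced this from the Morris
constant-term identity, and Shyntas recently found a combinatorial proof.
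We give a simpler one. We count integer flows in which $k$ vertices have one
extra unit of supply, and show that on average these vertices send
$\binom{k+1}{2}$ units directly to the sink. The Catalan factor follows as a
product of ratios. The double count uses a single operation, adding one unit
of flow to one edge. The proof is self-contained, covers Postnikov's
reduction formula, and extends to Zeilberger's three-parameter form of the
Morris identity.
\end{abstract}
\maketitle

\section{Introduction}

Chan, Robbins, and Yuen~\cite{cry} conjectured in 1998 that a certain face of
the Birkhoff polytope has a product of Catalan numbers as its normalized
volume. Zeilberger~\cite{zeilberger} recognized the conjecture as a case of
the Morris constant-term identity, and noted that Aomoto's proof of the
Selberg integral~\cite{aomoto} applies to it. Baldoni-Silva and
Vergne~\cite{bv-residues} gave a proof by residues and recurrences, which
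Xin~\cite[Section~3-5]{xin} simplified. Morales and Shi~\cite{morales-shi}
later reduced the search for a combinatorial proof to one recurrence for a
refinement by Narayana numbers. Shyntas~\cite{shyntas} proved the required
case of that recurrence by double counting in October 2026.

Shyntas's argument gives every vertex a second edge to the sink. It matches
labelled units of flow in three separate cases, one of which needs a
piecewise bijection among three families of flows, and it then sums the
Narayana numbers by Vandermonde's identity. Here we use a different
refinement, for which these steps are unnecessary. We leave the graph alone
and raise the supplies, so that adding one unit to a suitable edge turns one
admissible flow into another. This move is enough for the whole count.

Take the vertices $0,1,\ldots,m+1$, with an edge $i\to j$ whenever $i<j$.
Given numbers on the edges, the net flow at a vertex is its outflow minus its
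inflow. The polytope $\mathrm{CRY}_{m+1}$ consists of the nonnegative real
assignments with net flow $1$ at vertex~$0$, net flow $-1$ at vertex $m+1$,
and net flow $0$ elsewhere. We normalize volume so that a unimodular lattice
simplex has volume~$1$.

\begin{theorem}[Zeilberger]\label{thm:volume}
Let $C_j=\frac{(2j)!}{j!\,(j+1)!}$ be the $j$th Catalan number. If $m\geq1$,
then
\[
 \vol(\mathrm{CRY}_{m+1})=\prod_{j=1}^{m-1}C_j.
\]
\end{theorem}

Postnikov~\cite{postnikov} posed a version of the problem for monomials in
commuting variables $x_{ij}$, $i<j$. A reduction turns one monomial into two,
its children, by the substitution
\[
 x_{ij}x_{jk}\longmapsto x_{ij}x_{ik}+x_{ik}x_{jk}\qquad(i<j<k).
\]
Reducing a monomial $M$ and its descendants for as long as possible produces
a complete reduction tree. Write $N(M)$ for its number of leaves, which by
Lemma~\ref{lem:reduction} is independent of the choices made.

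\begin{theorem}\label{thm:leaves}
If $m\geq1$, then
\[
 N\Bigl(\prod_{1\leq i<j\leq m}x_{ij}\Bigr)=\prod_{j=1}^{m-1}C_j.
\]
\end{theorem}

Section~\ref{sec:reduction} reproves the known translation of both theorems
into a count of integer flows. Section~\ref{sec:supplies} contains the new
argument, and Section~\ref{sec:catalan} reads off the Catalan factor.
Section~\ref{sec:parallel}, which is not needed for the two theorems, applies
the same count to the Morris identity.

The recurrence we obtain is not new. Up to indexing and normalization, it is
the Aomoto-type recurrence of Baldoni-Silva and
Vergne~\cite[Theorem~27]{bv-residues}, whose terms Morales and Shi
interpreted as numbers of flows~\cite[Section~6]{morales-shi}. The residue
proofs obtain it by differentiating and symmetrizing a rational function.
Our contribution is a direct count, in which Lemma~\ref{lem:average} takes
the place of Aomoto's integration by parts. From Shyntas we take the idea of
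writing the conservation law with one extra unit on each incoming edge, and
summing it over selected vertices and over all flows. No result from these
papers is assumed below.

\section{Leaves, volumes, and integer flows}\label{sec:reduction}

Identify a monomial with the multigraph $G$ on $[m]=\{1,\ldots,m\}$ that has
one edge $i\to j$ for each factor $x_{ij}$. Let $E$ be its edge set. For
$f\in\mathbb R^E$, let $\net_i(f)$ be the net flow at $i$. Define
\begin{align*}
 \F(G)&=\bigl\{f\in\mathbb Z_{\geq0}^E:
        \net_i(f)\leq\indeg_G(i)\text{ for all }i\bigr\},\\
 P(G)&=\bigl\{(f,s)\in\mathbb R_{\geq0}^E\times\mathbb R_{\geq0}^m:
        \net_i(f)\leq s_i\text{ for all }i,\ \ s_1+\cdots+s_m\leq1\bigr\}.
\end{align*}

The next lemma is a form of the volume formula of Postnikov--Stanley and
Baldoni--Vergne~\cite{bv-kostant}. Its proof combines the Postnikov--Stanley
subdivision with a bijection of Morales and Shi; see
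\cite[Sections~2.1 and~3]{morales-shi} and \cite[Section~2]{shyntas}.

\begin{lemma}\label{lem:reduction}
Every sequence of reductions terminates. The number of leaves in any complete
reduction tree of $G$ equals both $\vol P(G)$ and $|\F(G)|$.
\end{lemma}
\begin{proof}
Passing to a child replaces one edge by a longer one, and edge lengths are
less than $m$. This proves termination. We now show that both quantities
equal~$1$ at a leaf and are additive under a reduction.

At a leaf, every vertex with an outgoing edge has indegree zero. Hence
$\F(G)=\{0\}$. Moreover, for $f\geq0$ the outflow at $i$ equals
$\max\{0,\net_i(f)\}$. Let $y_i$ be $s_i$ minus this outflow. In the lattice
coordinates $(f,y)$, the polytope $P(G)$ is given by $f,y\geq0$ and
$\sum_e f_e+\sum_i y_i\leq1$, so its volume is~$1$.

Now reduce a pair of edges $i\to j$ and $j\to k$ carrying values $p$ and $q$.
Keep all other coordinates, and put the following values on the edges that
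replace the pair:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
\text{Range}&\text{Child}&\text{Edges}&\text{Values}\\
\midrule
p\geq q&G'&(i\to j,\ i\to k)&(p-q,\ q)\\
p\leq q&G''&(i\to k,\ j\to k)&(p,\ q-p)\\
\bottomrule
\end{array}
\]
Both substitutions are unimodular and preserve all net flows. They map the
two pieces of $P(G)$ cut out by the hyperplane $p=q$ onto $P(G')$ and
$P(G'')$. Thus volume is additive.

Since $G$ and $G'$ have the same indegrees, the first substitution also
matches the elements of $\F(G)$ having $p\geq q$ with $\F(G')$. When $p<q$,
apply the second substitution and then remove one unit from $j\to k$. This
lowers $\net_j$ by one and raises $\net_k$ by one, which is exactly how the
indegrees change from $G$ to $G''$. So the elements having $p<q$ are matched
with $\F(G'')$, and $|\F(G)|$ is additive.
\end{proof}

Let $K_m$ be the graph of $\prod_{1\leq i<j\leq m}x_{ij}$, and let
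$u_m=|\F(K_m)|$. For a point of $\mathrm{CRY}_{m+1}$, let $f$ be its
restriction to $K_m$ and let $s_i$ be its value on $0\to i$, for $i\in[m]$.
The remaining edges $i\to m+1$ and $0\to m+1$ must carry $s_i-\net_i(f)$ and
$1-\sum_i s_i$. Thus $(f,s)$ are lattice coordinates that identify
$\mathrm{CRY}_{m+1}$ with $P(K_m)$, and
\begin{equation}\label{eq:translation}
 \vol(\mathrm{CRY}_{m+1})
 =N\Bigl(\prod_{1\leq i<j\leq m}x_{ij}\Bigr)=u_m.
\end{equation}

\section{Flows with raised supplies}\label{sec:supplies}

Fix $m\geq1$. Join each vertex $i$ of $K_m$ to a sink by an edge, its exit,
and write $t_i$ for the value on that edge. In this section a flow is an
array $F=(f_{ij},t_i)$ of nonnegative integers such that
\begin{equation}\label{eq:supply}
 t_i+\sum_{j>i}f_{ij}-\sum_{h<i}f_{hi}\in\{i-1,\ i\}
 \qquad(i\in[m]).
\end{equation}
The left side is the supply of $i$. Call $i$ \emph{low} if its supply is
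$i-1$ and \emph{high} if its supply is $i$. Let $\B_k$ be the set of flows
with exactly $k$ high vertices. It is finite, since in an acyclic graph no
edge carries more than the total supply. Put
\[
 v_k=|\B_k|,\qquad H(F)=\sum_{i\text{ high}}t_i.
\]
The main step is to find the average of $H$.

\begin{lemma}\label{lem:average}
For $0\leq k\leq m$,
\[
 \sum_{F\in\B_k}H(F)=\binom{k+1}{2}v_k.
\]
\end{lemma}
\begin{proof}
At a high vertex $i$ we have
\[
 t_i+\sum_{j>i}f_{ij}=1+\sum_{h<i}(f_{hi}+1).
\]
Add these equations over the $k$ high vertices of $F$. Each of the
$\binom k2$ edges joining two high vertices contributes its value on the left
and one more than its value on the right. Hence
\begin{equation}\label{eq:cut}
 H(F)+\sum_{\substack{i<j\\ i\text{ high},\ j\text{ low}}}f_{ij}
 =k+\binom k2+\sum_{\substack{i<j\\ i\text{ low},\ j\text{ high}}}(f_{ij}+1).
\end{equation}

Fix $i<j$. Adding one unit to $f_{ij}$ raises the supply of $i$ by one and
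lowers that of $j$ by one. It is therefore a bijection from the flows in
$\B_k$ with $i$ low and $j$ high onto the flows in $\B_k$ with $i$ high,
$j$ low, and $f_{ij}>0$. This matches the terms $f_{ij}+1$ on the right
of~\eqref{eq:cut} with the nonzero terms $f_{ij}$ on the left, and matched
terms are equal. So the two sums cancel when we add~\eqref{eq:cut} over all
$F\in\B_k$.
\end{proof}

The same move, applied to an exit, compares consecutive values of $k$.

\begin{lemma}\label{lem:recurrence}
For $1\leq k\leq m$,
\begin{equation}\label{eq:recurrence}
 \binom{k+1}{2}v_k=\left[\binom{m+1}{2}-\binom k2\right]v_{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
In any flow, the exits together carry the total supply, which is
$1+\cdots+m$ less the number of low vertices. Thus
\begin{equation}\label{eq:total}
 H(F)+\sum_{i\text{ low}}(t_i+1)=\binom{m+1}{2}.
\end{equation}
For fixed $i$, adding one unit to $t_i$ is a bijection from the flows in
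$\B_{k-1}$ with $i$ low onto the flows in $\B_k$ with $i$ high and $t_i>0$.
Therefore
\[
 \sum_{F\in\B_k}H(F)
 =\sum_{F\in\B_{k-1}}\ \sum_{i\text{ low}}(t_i+1)
 =\binom{m+1}{2}v_{k-1}-\sum_{F\in\B_{k-1}}H(F).
\]
Lemma~\ref{lem:average} evaluates the first and last sums.
\end{proof}

\section{The Catalan factor}\label{sec:catalan}

\begin{proof}[Proof of Theorems~\ref{thm:volume} and~\ref{thm:leaves}]
When all vertices are low, the $t_i$ are the slacks in the inequalities
defining $\F(K_m)$. So $v_0=u_m$. In an element of $\F(K_{m+1})$, every edge
leaving vertex~$1$ has value zero. Removing that vertex leaves $m$ vertices
with supplies $1,\ldots,m$, and this step is reversible. So $v_m=u_{m+1}$.

The bracket in~\eqref{eq:recurrence} equals $(m-k+1)(m+k)/2$. Hence
\[
 u_{m+1}=u_m\prod_{k=1}^{m}\frac{(m-k+1)(m+k)}{k(k+1)}
 =u_m\,\frac{(2m)!}{m!\,(m+1)!}=C_m\,u_m.
\]
Starting from $u_1=1$, we get $u_m=C_1\cdots C_{m-1}$. Both theorems now
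follow from~\eqref{eq:translation}.
\end{proof}

For example, when $m=3$ the three ratios are $6/1$, $5/3$, and $3/6$. The
counts $v_0,\ldots,v_3$ are $2,12,20,10$, running from $u_3=2$ to $u_4=10$.

\section{The recurrence with parallel edges}\label{sec:parallel}

Let $a,b\geq1$ and $c\geq0$ be integers. Replace each edge of $K_m$ by $c$
parallel edges and each exit by $b$ parallel exits. Let $M_m(a,b,c)$ count the
nonnegative integer flows in which vertex $i$ has supply $a-1+c(i-1)$.
Equivalently, $M_m(a,b,c)$ is the constant term of
\[
 \prod_{i=1}^m z_i^{1-a}(1-z_i)^{-b}\prod_{1\leq i<j\leq m}(z_j-z_i)^{-c},
\]
where the denominators are expanded as geometric series in $z_i$ and
$z_i/z_j$. So far we have treated $a=b=c=1$, as does~\cite{shyntas}. The same
count proves the Morris identity in the form used by
Zeilberger~\cite{zeilberger}, which we write with the parameters
of~\cite{morales-shi}.

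\begin{proposition}\label{prop:morris}
With $\gamma=c/2$,
\begin{equation}\label{eq:morris}
 M_m(a,b,c)=\prod_{j=0}^{m-1}
 \frac{\Gamma\bigl(a+b-1+(m-1+j)\gamma\bigr)\,\Gamma(1+\gamma)}
      {\Gamma(a+j\gamma)\,\Gamma(b+j\gamma)\,\Gamma\bigl(1+(j+1)\gamma\bigr)}.
\end{equation}
\end{proposition}
\begin{proof}
Call $i$ low or high according as its supply is $a-1+c(i-1)$ or $a+c(i-1)$.
Define $\B_k$ and $v_k$ as before, and let $H(F)$ be the total value on the
exits of high vertices. The outflow at a high vertex, including its exits, is
$a+\sum_e(f_e+1)$, where $e$ runs over its incoming edges. Apply the
cancellation in Lemma~\ref{lem:average} to each parallel edge separately. It
shows that the average of $H$ on $\B_k$ is $h_k=ka+c\binom k2$.

A flow in $\B_{k-1}$ has total supply $h_m-(m-k+1)$ and has $b(m-k+1)$ exits
at low vertices. Counting one extra unit on each of these exits, the right
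side of~\eqref{eq:total} becomes $h_m+(b-1)(m-k+1)$. The proof of
Lemma~\ref{lem:recurrence}, applied to each exit separately, gives
\[
 h_kv_k=\bigl[h_m+(b-1)(m-k+1)-h_{k-1}\bigr]v_{k-1},
\]
which factors as
\[
 k\bigl(a+(k-1)\gamma\bigr)v_k
 =(m-k+1)\bigl(a+b-1+(m+k-2)\gamma\bigr)v_{k-1}.
\]
Since $v_0=M_m(a,b,c)$ and $v_m=M_m(a+1,b,c)$, we obtain
\begin{equation}\label{eq:raise}
 M_m(a+1,b,c)=M_m(a,b,c)\prod_{j=0}^{m-1}
 \frac{a+b-1+(m-1+j)\gamma}{a+j\gamma}.
\end{equation}
When $a=1$, the first vertex has no supply and can be removed, so
\begin{equation}\label{eq:remove}
 M_m(1,b,c)=M_{m-1}(c+1,b,c).
\end{equation}

These two relations and $M_0=1$ determine all the values, by induction on $m$
and then on $a$. The product in~\eqref{eq:morris} is $1$ for $m=0$, and it
satisfies~\eqref{eq:raise} because $\Gamma(x+1)=x\Gamma(x)$. To
check~\eqref{eq:remove}, divide its value at $(m,1,b,c)$ by its value at
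$(m-1,c+1,b,c)$. The five gamma factors contribute, in order,
\[
 \Gamma\bigl(b+(m-1)\gamma\bigr),\quad
 \Gamma(1+\gamma),\quad
 \frac{\Gamma(1+m\gamma)}{\Gamma(1+\gamma)},\quad
 \frac{1}{\Gamma\bigl(b+(m-1)\gamma\bigr)},\quad
 \frac{1}{\Gamma(1+m\gamma)},
\]
and these multiply to~$1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{aomoto}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals},
SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{bv-residues}
W.~Baldoni-Silva and M.~Vergne, \emph{Residues formulae for volumes and
Ehrhart polynomials of convex polytopes}, preprint, 2001, arXiv:math/0103097.

\bibitem{bv-kostant}
W.~Baldoni and M.~Vergne, \emph{Kostant partitions functions and flow
polytopes}, Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{cry}
C.~S. Chan, D.~P. Robbins, and D.~S. Yuen, \emph{On the volume of a certain
polytope}, Experiment. Math. \textbf{9} (2000), 91--99.

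\bibitem{morales-shi}
A.~H. Morales and W.~Shi, \emph{Refinements and symmetries of the Morris
identity for volumes of flow polytopes}, C. R. Math. Acad. Sci. Paris
\textbf{359} (2021), 823--851, arXiv:2102.05825.

\bibitem{postnikov}
A.~Postnikov, list of open problems, 2002, Problem~1(C)--(D), as cited
in~\cite{shyntas}.

\bibitem{shyntas}
N.~Shyntas, \emph{A combinatorial proof of the Chan--Robbins--Yuen volume
formula}, preprint, 2026, arXiv:2610.19119.

\bibitem{xin}
G.~Xin, \emph{The ring of Malcev--Neumann series and the residue theorem},
Ph.D. thesis, Brandeis University, 2004, arXiv:math/0405133.

\bibitem{zeilberger}
D.~Zeilberger, \emph{Proof of a conjecture of Chan, Robbins, and Yuen},
Electron. Trans. Numer. Anal. \textbf{9} (1999), 147--148,
arXiv:math/9811108.

\end{thebibliography}
\end{document}
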